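\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The Complete Class of Conserved Surface Layer Integrals]{The Complete Class of Conserved Surface Layer Integrals for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\F}{{\mathscr{F}}}
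\newcommand{\U}{{\mathscr{U}}}
\newcommand{\X}{{\mathscr{X}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We determine all conservation laws which hold for every causal variational principle of compact range and can be evaluated near a surface layer. They are precisely the functions of the surface layer integrals found by Finster and Kleiner. No ansatz is made for the conserved quantity, and conservation needs to be assumed for minimizers only. In particular, the symmetric bilinear form of Finster and Kleiner is unique, and neither its second order term nor its volume term can be removed. We also show that the symplectic form of a smooth minimizer vanishes on linearized solutions which grow less than linearly in time.
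\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Causal variational principles~\cite{continuum} isolate the analytic core of the theory of causal fermion systems (see the textbooks~\cite{cfs, intro}). Given a manifold~$\F$ and a non-negative Lagrangian~$\L$, one looks for measures~$\rho$ which make the action
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
as small as possible for given total volume. The role of space-time is played by~$M:=\supp \rho$. Since this set may be discrete or singular, conserved charges are not written as integrals over hypersurfaces, but as {\em{surface layer integrals}}
\beq \label{osi}
\int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\: \Psi(x,y) \:.
\eeq
The integrand is built from derivatives of~$\L$, so that only interacting points on opposite sides of the boundary of~$\Omega \subset M$ contribute.

Finster and Kleiner associated such integrals to symmetries in~\cite{noether} and found a conserved symplectic form in~\cite{jet}. In~\cite[Theorem~3.1]{osi} they derived from families of critical measures a hierarchy~$I^\Omega_1, I^\Omega_2, \ldots$ of conservation laws which need no symmetry. For solutions~$\u, \v$ of the linearized field equations, the first two members give the surface layer integrals
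\begin{align}
I_1^\Omega(\u) &= \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\, \big(\nabla_{1,\u} - \nabla_{2,\u} \big) \L \label{I1} \\
\sigma_\Omega(\u,\v) &= \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\, \big(\nabla_{1,\u} \nabla_{2,\v} - \nabla_{1,\v} \nabla_{2,\u} \big) \L \label{sigma} \\
(\u,\v)_\Omega &= \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\, \big(\nabla_{1,\u} \nabla_{1,\v} - \nabla_{2,\u} \nabla_{2,\v} + \nabla_{1,\w} - \nabla_{2,\w} \big) \L \label{sprod}
\end{align}
(the notation is explained in Section~\ref{secprelim}; here we write~$I^\Omega_m$ for the surface term alone). The symmetric form~\eqref{sprod} is the subject of~\cite[Theorem~1.1]{osi}. It has two drawbacks. It contains a second order correction~$\w$, obtained from~$\u$ and~$\v$ with a Green's operator, and its conservation law contains a volume term.

Later work has dealt with these drawbacks under additional assumptions. Dappiaggi and Finster~\cite{linhyp} omit~$\w$ and use the resulting form, which is only approximately conserved, as an energy. Finster and Kamran~\cite{fockbosonic} remove volume terms in smooth space-times by adding inner solutions, introduce a nonlinear surface layer integral, and obtain a complex Hilbert space for non-interacting systems. For the causal action principle, Finster and Fischer~\cite{extend} construct a conserved scalar product on wave functions in time strips. Versions of the theorems of Stokes and Gau{\ss} are proved in~\cite{calculus}. To our knowledge, it has remained open whether there are further general conservation laws, and in particular whether~\eqref{sprod} can be replaced by a better one. We answer these questions by proving the converse of the theorem in~\cite{osi}.

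We consider variations~$\rho_t = (F_t)_*(f_t\, \rho)$ with parameters~$t \in \R^n$. An ideal~$\I$ of formal power series in~$t$ specifies which orders are disregarded. A {\em{system}} consists of~$\F$, $\L$, $\rho$ and a variation which satisfies the Euler-Lagrange (EL) equations modulo~$\I$, with a fixed Lagrange parameter~$\s>0$. We set
\beq \label{Ldef}
L(x_t, y_{t'}) := f_t(x)\: \L\big(F_t(x), F_{t'}(y) \big)\: f_{t'}(y)
\eeq
and write~$d_1$ and~$d_2$ for the differentials in~$t$ and~$t'$, evaluated at~$t'=t$. The integrals~$I^\Omega_m$ are the Taylor coefficients of the one-form
\beq \label{gamma}
\gamma^\Omega := \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\: (d_1 - d_2)\, L(x_t, y_{t'}) \:,
\eeq
which we regard as an element of the finite-dimensional space
\beq \label{Lambda}
\Lambda := \{ \text{formal one-forms in~$t$} \} \,\big/\, \big( \I\, dt + d\I \big) \:.
\eeq
By a {\em{quantity}}~$Q$ we mean any rule which assigns a real number to a system and a region~$\Omega$. It is {\em{local}} if it depends only on the data within a bounded number of interaction ranges of the surface layer. It is {\em{conserved}} if it does not change from~$\Omega$ to~$\Omega' \supset \Omega$ whenever the variation of the enclosed volume
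\[ \vol(\Omega, \Omega') := \int_{\Omega' \setminus \Omega} \big( f_t(x) - 1 \big)\, d\rho(x) \]
vanishes, and {\em{strictly conserved}} if this proviso is not needed. The precise definitions are given in Section~\ref{seccuts}.

\begin{Thm} {\bf{(completeness)}} \label{thmmain}
For systems of compact range the following holds.
\begin{itemize}[leftmargin=2.5em]
\item[\rm{(i)}] For every admissible pair of cuts~$\Omega \subset \Omega'$,
\beq \label{conserve}
\gamma^{\Omega'} - \gamma^\Omega = \s\: d \vol(\Omega, \Omega') \qquad \text{in~$\Lambda$}\:.
\eeq
\item[\rm{(ii)}] A quantity~$Q$ is local and conserved if and only if
\[ Q = \Phi\big( \gamma^\Omega \big) \qquad \text{for a function~$\Phi : \Lambda \rightarrow \R$}\:. \]
The function~$\Phi$ is unique. The quantity is strictly conserved if and only if~$\Phi$ is invariant under adding exact forms.
\item[\rm{(iii)}] Suppose that a local quantity satisfies for all admissible pairs the relation
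\beq \label{Vlaw}
Q(\Omega') - Q(\Omega) = \int_{\Omega' \setminus \Omega} V\big( f_t(x) - 1 \big)\, d\rho(x) \:,
\eeq
where~$V$ is any real function of power series modulo~$\I$ with~$V(0)=0$. Then~$V$ is linear, and~$Q=\Phi(\gamma^\Omega)$ with~$\Phi(\omega + \s\, dv) = \Phi(\omega) + V(v)$.
\end{itemize}
These statements remain true if~$Q$ is given only on the systems having any chosen combination of the following properties: $\rho$ is a minimizer; the system is smooth; the EL equations hold to all orders. They also remain true if only compact surface layers are considered.
\end{Thm} \noindent
Part~(i) is the computation of~\cite{osi}, carried out without an exact family of solutions and without a Green's operator. The new statements are~(ii) and~(iii). Here~$Q$ need not be a double integral, nor linear in~$\L$, nor even measurable. If it is of the form~\eqref{osi}, then the integrand itself is a linear combination of those in~\cite{osi}, and this conclusion is not restricted to Lagrangians of compact range (Corollary~\ref{corintegrand}). For symmetric forms we obtain:

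\begin{Thm} {\bf{(symmetric bilinear forms on jets)}} \label{thmsymm}
Consider smooth minimizers of compact range.
\begin{itemize}[leftmargin=2.5em]
\item[\rm{(a)}] Every local, conserved, symmetric bilinear form on the linearized solutions is a constant multiple of~$I^\Omega_1(\u)\, I^\Omega_1(\v)$. It vanishes if it is strictly conserved, or if it is additive under disjoint unions of systems.
\item[\rm{(b)}] Let~$Q$ be a local, conserved and additive quantity which depends on a linearized solution~$\u$ and a second order correction~$\w$, and which scales by~$\theta^2$ under~$(\u, \w) \mapsto (\theta \u, \theta^2 \w)$. Then~$Q$ is a constant multiple of~$(\u,\u)_\Omega$. It is strictly conserved only if it vanishes.
\end{itemize}
\end{Thm} \noindent
Surface layer integrals are additive. Thus none of them gives a generally conserved scalar product on the linearized solutions alone. One might still hope that a particular minimizer carries a conserved scalar product which controls the solutions at all times. Theorem~\ref{thmgrowth} shows that, for a smooth minimizer of compact range, the symplectic form then vanishes identically.

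The classical counterpart of Theorem~\ref{thmmain} is the theorem of Lee~\cite{lee} on the integral invariants common to all Hamiltonian systems. The strategy of identifying conserved charges with obstructions to gluing is known from the work of Aretakis~\cite{aretakis} on the wave equation. Our gluing construction is of a different nature. We contract a slab of space-time to one point, whose positions are the parameters~$t$, and attach a fixed lattice model to this point. The EL equations at the junction can be solved when the one-forms~$\gamma$ match, and a remaining free parameter makes the glued measure a minimizer.

Section~\ref{secprelim} fixes the setting. In Section~\ref{secclass} we prove the conservation law, introduce the lattice model, carry out the gluing and deduce Theorems~\ref{thmmain} and~\ref{thmsymm}. Section~\ref{secgrowth} treats the symplectic form of a single minimizer. Section~\ref{secoutlook} discusses the implications and the limits of the results.

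\section{Preliminaries} \label{secprelim}
\subsection{Causal Variational Principles of Compact Range}
Let~$\F$ be a second countable smooth manifold. For convenience, its components may have different dimensions. Let~$\L : \F \times \F \rightarrow \R^+_0$ be symmetric, lower semi-continuous and locally bounded, and let~$\rho$ be a Radon measure with support~$M$. We fix~$\s>0$ (denoted by~$\nu/2$ in~\cite{osi}) and assume that
\[ \ell(x) := \int_M \L(x,y)\, d\rho(y) - \s \]
is bounded on~$\F$ and vanishes on~$M$.

Two points are {\em{linked}} if~$(x,y) \in \supp \L$. For~$C \subset \F$, let~$N(C)$ be the set of points of~$M$ which lie in~$\overline{C}$ or are linked to a point of~$\overline{C}$. We always assume {\em{compact range}}, meaning that~$N(C)$ is compact for compact~$C$. Two consequences will be used.
\begin{itemize}[leftmargin=3em]
\item[(N1)] If~$C \subset M$ is closed, so is the set of points of~$\F$ linked to a point of~$C$. In particular, $N(C)$ is closed.
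\item[(N2)] For~$C \subset M$, the set~$N^2(C)$ is a neighborhood of~$\overline{C}$ in~$M$.
\end{itemize}
For~(N1), if~$x_k \rightarrow x$ and~$x_k$ is linked to~$y_k \in C$, then the~$y_k$ stay in a compact set, and we pass to a convergent subsequence. For~(N2), given~$x \in M$ there is~$y \in M$ with~$\L(x,y)>0$ because~$\ell(x)=0$, and the set where~$\L(.,y)>0$ is open.

For a finite signed measure~$\mu \geq -\rho$ we put
\[ \A(\mu) := 2 \int_\F \ell\, d\mu + \iint_{\F \times \F} \L\: d\mu\, d\mu \;\in\; (-\infty, \infty] \:. \]
All integrals involving the negative part of~$\mu$ are finite, because~$\ell$ is bounded. If~$\mu(\F)=0$, then~$\A(\mu)$ is the difference of the actions of~$\rho+\mu$ and~$\rho$. As in~\cite{jet, osi}, we call~$\rho$ a {\em{minimizer}} if~$\A(\mu) \geq 0$ for all such~$\mu$. The volume constraint can be dropped (compare~\cite[Section~4]{positive} for second variations):

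\begin{Lemma} \label{lemmamin}
The measure~$\rho$ is a minimizer if and only if~$\A(\mu) \geq 0$ for all compactly supported~$\mu \geq -\rho$.
\end{Lemma}
\begin{proof}
For sufficiency, restrict a given~$\mu$ to an exhaustion by compact sets, and apply monotone convergence to the positive and negative parts.

Conversely, let~$\rho$ be a minimizer, let~$\mu$ be supported in a compact set~$C$, and set~$c=\mu(\F)$. If~$\rho(\F)$ is finite, write~$\rho(\F)+c = \theta \rho(\F)$. Rescaling gives~$\Sact(\rho+\mu) \geq \theta^2 \Sact(\rho) = \theta^2 \s \rho(\F)$, so that~$\A(\mu) \geq \s \rho(\F)\,(\theta-1)^2 \geq 0$. If~$\rho(\F)$ is infinite, choose~$G \subset M \setminus N(C)$ with~$|c| < \rho(G) < \infty$. Then
\[ 0 \leq \A \Big( \mu - \frac{c}{\rho(G)}\, \rho|_G \Big) \leq \A(\mu) + \frac{c^2 \s}{\rho(G)} \:, \]
and~$\rho(G)$ can be made arbitrarily large.
\end{proof}

\subsection{Variations which are Critical Modulo an Ideal}
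Let~$\m$ be the ideal of power series without constant term in~$\R[[t^1, \ldots, t^n]]$. We fix an ideal~$\I \subset \m$ containing a power of~$\m$. Unless stated otherwise, identities between functions of~$t$ refer to Taylor series at the origin, and integrals are taken coefficient by coefficient. By Borel's lemma, we may represent any formal series by a smooth function.

A {\em{variation}} is a smooth map~$(t,x) \mapsto (f_t(x), F_t(x)) \in \R^+ \times \F$, defined near~$\{0\} \times M$ in~$\R^n \times \F$, with~$f_0=1$ and~$F_0=\text{id}$. We require that for every compact~$C \subset M$ there is a neighborhood of~$t=t'=0$ on which~\eqref{Ldef} is smooth in~$(t,t')$, each derivative being bounded uniformly for~$x,y \in C$. This is automatic if~$\L$ is smooth. We write
\[ \ell_t(z) := \int_M \L\big(z, F_t(y) \big) f_t(y)\, d\rho(y) - \s \:, \qquad E(x; t,t') := f_t(x)\: \ell_{t'}\big(F_t(x) \big) \:. \]

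\begin{Def}
The data~$\X=(\F, \L, \rho, f, F)$ form a {\bf{system}} if for all~$x \in M$,
\beq \label{EL}
E(x;t,t) \in \I \qquad \text{and} \qquad \frac{\partial}{\partial t^i} E(x;t,t') \Big|_{t'=t} \in \I \quad (i=1,\ldots,n) \:.
\eeq
A system may have the following additional properties.
\begin{itemize}[leftmargin=3em]
\item[\rm{(M)}] The measure~$\rho$ is a minimizer.
\item[\rm{(S)}] The system is {\bf{smooth}}: $\L$ is smooth, and~$(\partial_\alpha \ell_t)(F_t(x)) \in \I$ for all~$x \in M$ and all coordinate directions~$\partial_\alpha$ of~$\F$.
\item[\rm{(A)}] The equations hold {\bf{to all orders}}: in~\eqref{EL}, and in~{\rm{(S)}} if it is imposed, $\I$ can be replaced by zero.
\end{itemize}
\end{Def} \noindent
The conditions~\eqref{EL} are the weak EL equations for~$\rho_t$, tested only with scalar jets and in the directions of the variation. Under~(S) they are tested in all directions.

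A {\em{jet}}~$\u=(a,u)$ consists of a function and a vector field along~$M$, and~$\nabla_\u = a + D_u$. An index~$1$ or~$2$ selects the argument of~$\L$. Derivatives are taken in charts, and jets are not differentiated. For smooth systems with~$\I=\m^2$, the variation modulo~$\I$ is the same as the~$n$ jets~$\partial_{t^i}(f_t,F_t)|_{t=0}$. The conditions then say that~$D\ell|_M=0$ and that each of these jets~$\v=(b,v)$ solves the {\em{linearized field equations}}
\beq \label{lin}
D^2\ell|_x(u,v) + \int_M \nabla_{1,\u} \nabla_{2,\v} \L(x,y)\, d\rho(y) = 0 \qquad \text{for all~$\u$ and all~$x \in M$}\:.
\eeq
Every solution arises from a variation with the same support, for example~$f_t=e^{tb}$ and~$F_t = \exp(tv)$. For~$n=1$ and~$\I=\m^3$ we expand~$(\log f_t, F_t) = (0,x) + t\u + t^2 \w/2$ and call~$\w$ a {\em{second order correction}} to~$\u$. In the notation of~\cite{osi}, it solves~$\Delta \w = -2 \Delta_2[\u,\u]$.

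\subsection{Cuts and Local Quantities} \label{seccuts}
Let~$Z \subset M$ be the closure of the set of points at which~$(f_t,F_t)$ depends on~$t$. For a Borel set~$\Omega \subset M$, the {\em{surface layer}} and its neighborhoods are
\[ \Sigma_0 := N(\Omega) \cap N(M \setminus \Omega) \:, \qquad \Sigma_r := N^r(\Sigma_0) \:. \]
We call~$\Omega$ a {\em{cut}} if~$Z \cap \Sigma_r$ is compact for every~$r$. This covers compact regions, as well as the past of a Cauchy surface for variations of spatially compact support. A pair of cuts~$\Omega \subset \Omega'$ is {\em{admissible}} if~$Z \cap (\Omega' \setminus \Omega)$ is relatively compact.

Two systems with cuts {\em{agree to range~$R$}} if there is a diffeomorphism between open neighborhoods of the two sets~$\Sigma_R$ which maps one set onto the other and identifies the Lagrangians, the measures, the cuts and, modulo~$\I$, the variations. The last condition means that~$f_t(x)$ and the coordinates of~$F_t(x)$ agree modulo~$\I$, and that the series~$L(x_t, y_{t'})$ agree modulo the ideal generated by the two copies of~$\I$ in~$t$ and~$t'$. (For smooth~$\L$, the latter follows from the former.)

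\begin{Def}
A {\bf{quantity}} is a real function~$Q(\X, \Omega)$ of a system and a cut. It is {\bf{local}} if there is~$R \in \N_0$ such that~$Q$ has the same value on any two arguments which agree to range~$R$. It is {\bf{conserved}} if~$Q(\X,\Omega)=Q(\X,\Omega')$ for all admissible pairs with~$\vol(\Omega,\Omega') \in \I$, and {\bf{strictly conserved}} if this holds for all admissible pairs.
\end{Def}

\section{The Complete Class of Conservation Laws} \label{secclass}
\subsection{The Conserved One-Form}
The integrand of~\eqref{gamma},
\[ \alpha(x,y) := (d_1-d_2)\, L(x_t,y_{t'}) \:, \]
is anti-symmetric in~$x$ and~$y$. It vanishes unless the two points are linked and one of them lies in~$Z$. Hence~$\gamma^\Omega$ is well-defined for every cut. Moreover, $d_1-d_2$ maps the ideal generated by the two copies of~$\I$ into~$\I\, dt + d\I$, because~$h\, d\iota = d(h \iota) - \iota\, dh$. Therefore~$\gamma^\Omega \in \Lambda$ is local with~$R=0$.

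\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm{(i)}}]
We follow~\cite[Section~3.1]{osi}. The $y$-integral of~\eqref{Ldef} is~$E(x;t,t')+\s f_t(x)$. Thus
\[ \int_M \alpha(x,y)\, d\rho(y) = \s\, df_t(x) + 2\, d_1 E(x;t,t') - d \big( E(x;t,t) \big) \:, \]
and the last two terms vanish in~$\Lambda$ by~\eqref{EL}. Set~$G=\Omega' \setminus \Omega$. A point of~$Z$ linked to a point of~$G$ lies in~$G$ or in one of the two surface layers. Hence~$\alpha$ vanishes on~$G \times M$ outside a relatively compact set, and Fubini's theorem applies. By anti-symmetry,
\[ \gamma^{\Omega'} - \gamma^\Omega = \int_G \int_{M \setminus \Omega'} \alpha - \int_\Omega \int_G \alpha = \int_G \int_M \alpha = \s\: d\vol(\Omega, \Omega') \:. \qedhere \]
\end{proof}

\subsection{A Lattice Model} \label{secmodel}
Let~$e := (\sqrt{\s}/2, 0) \in \R \times \R^n$. For~$j \in \Z$, let~$B_j$ be a copy of the open ball of radius~$|e|/3$ in~$\R^{1+n}$, with origin~$z_j$. On the disjoint union of these balls we define
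\[ \psi_j(x) := \begin{cases} e+x & \text{on~$B_j$} \\ e-x & \text{on~$B_{j+1}$} \\ 0 & \text{otherwise}\:, \end{cases} \qquad \L(x,y) := \sum_{j} \psi_j(x) \cdot \psi_j(y) \:, \qquad \rho := \sum_j \delta_{z_j} \:. \]
By the choice of the radius, $\L$ is non-negative. Given~$q_0, P_1, \ldots, P_n \in \m$ and~$\lambda \in \R$, we put
\beq \label{qp}
q(t) := \big(q_0(t), t \big)\:, \qquad p(t) := \big(0, P(t) + \lambda t \big)
\eeq
and vary by~$f_t=1$ and~$F_t(x) = x + q(t) + j\, p(t)$ on~$B_j$. Then~$\int \psi_j\, d\rho_t = 2e-p$ for all~$j$. Since~$e \cdot p=0$, we find on every ball
\beq \label{ellmodel}
\ell_t(x) = (e+x) \cdot (2e-p) + (e-x) \cdot (2e-p) - \s = 0 \:.
\eeq
In particular, $\A(\mu) = \sum_j |\int \psi_j\, d\mu|^2 \geq 0$. We thus have a system with the properties~(M), (S) and~(A). For any cut~$\{z_j \,|\, j \leq k\}$, the one-form~\eqref{gamma} equals
\beq \label{omega}
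\omega(q_0,P) := 2e \cdot dq + q \cdot dp - p \cdot dq = d \big( \sqrt{\s}\, q_0 + t \cdot P \big) - 2 P \cdot dt \:.
\eeq
It does not depend on~$\lambda$.

The right side of~\eqref{omega} shows that the linear map~$(q_0,P) \mapsto \omega(q_0,P)$ is onto the formal one-forms, and that it maps the tuples with entries in~$\I$ onto~$\I\, dt + d\I$. For every~$\omega \in \Lambda$ we fix once and for all a tuple whose image represents~$\omega$, and denote the resulting system by~$\X(\omega, \lambda)$. Any other representative of~$\omega$ is then the image of a tuple congruent to the fixed one modulo~$\I$.

\subsection{Gluing a Surface Layer to the Model}
\begin{Prp} \label{prpglue}
Let~$\X$ be a system, $\Omega$ a cut, $R \in \N_0$ and~$v \in \m$. For every sufficiently large~$\lambda$ there is a system~$\X'$ with an admissible pair of cuts~$\Omega \subset \Omega'$ such that:
\begin{itemize}[leftmargin=2.5em]
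\item[\rm{(a)}] $(\X', \Omega)$ agrees with~$(\X, \Omega)$ to range~$R$.
\item[\rm{(b)}] $(\X', \Omega')$ agrees to range~$R$ with~$\X(\gamma^\Omega + \s\, dv, \lambda)$, cut at~$\{z_j \,|\, j \leq R+1\}$.
\item[\rm{(c)}] $\vol(\Omega, \Omega') = v$.
\item[\rm{(d)}] $\X'$ inherits each of the properties~{\rm{(M)}}, {\rm{(S)}} and~{\rm{(A)}} from~$\X$. If the surface layer of~$\Omega$ is compact, so are both surface layers in~$\X'$.
\end{itemize}
If~$f \equiv 1$ in~$\X$, one can arrange that~$f' \equiv 1$ except at one point of~$\Omega' \setminus \Omega$, where~$f'=1+v/g_0$. The mass~$g_0$ of this point can be prescribed arbitrarily above a threshold which does not depend on~$v$. The lower bound on~$\lambda$ may depend on~$g_0$.
\end{Prp}
\begin{proof}
{\em{Step~1: Decomposition of space-time.}} Set~$U_k = N^k(\Omega)$ and
\[ U := U_{R+6}\:, \qquad K := U_{R+9} \setminus U \:, \qquad W := M \setminus U_{R+9} \:. \]
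We shall keep~$U$, contract~$K$ and discard~$W$. A chain of links from~$\overline{\Omega}$ to a point outside~$\Omega$ passes through~$\Sigma_0$. Thus~$U_k \setminus \Omega \subset \Sigma_k$, and clearly~$\Sigma_k \subset U_{k+1}$. By~(N2),
\beq \label{separate}
\overline{W} \cap U_{R+7} = \varnothing \qquad \text{and} \qquad \overline{M \setminus U} \cap U_{R+4} = \varnothing \:.
\eeq
Hence the set~$\U$ of all points of~$\F$ not linked to any point of~$\overline{W}$ contains~$U$. It is open by~(N1). Moreover, the surface layer of~$U \cup K$ lies in~$\Sigma_{R+10}$, so that~$\Omega \subset U \cup K$ is an admissible pair of cuts.

The set~$K_0 := K \cap N(Z)$ is relatively compact, being contained in~$N(Z \cap \Sigma_{R+10})$. We partition~$K \setminus K_0$ into a locally finite family of relatively compact Borel sets. Those of positive measure are denoted by~$K_1, K_2, \ldots$.

{\em{Step~2: Matching the one-forms.}} For~$x$ in a small ball~$B_0 \subset \R^n$ with center~$z_0=0$, consider the measure
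\[ \kappa_x := (F_x)_* \big( f_x\, \rho|_{K_0} \big) \qquad \text{with total mass~$g_K(x)$} \:. \]
These measures are supported in a fixed compact set~$C \supset K_0$. Their interaction with the discarded region is described by the smooth function
\[ H(x,t) := \int_{K_0} d\rho(y) \int_{W \cap N(C)} d\rho(y')\: L(y_x, y'_t) \;\geq\; 0 \:. \]
No point of~$U$ is linked to~$W$, and no point of~$K \setminus K_0$ lies in~$N(Z)$. Therefore~$(d_1-d_2)H$ represents~$\gamma^{U \cup K}$. We choose any~$g_0 \geq \rho(K_0)+1$ and put
\[ g(t) := g_0 + v(t) - \int_{U \setminus \Omega} (f_t-1)\, d\rho \:, \qquad \hat{\omega} := (d_1-d_2) H + \s\, d(g - g_K) \:. \]
By~\eqref{conserve}, the form~$\hat{\omega}$ represents~$\gamma^\Omega + \s\, dv$. According to Section~\ref{secmodel}, there is a tuple~$(q_0,P)$, congruent modulo~$\I$ to the one fixed for this class, with
\beq \label{match}
\omega(q_0,P) = \hat{\omega} \:.
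\eeq
It does not depend on~$\lambda$. With~$q$ and~$p$ as in~\eqref{qp}, we define~$\phi>0$ near the origin by
\beq \label{phi}
\phi(t)^2 := H(t,t) + \s \big( g(t) - g_K(t) \big) - \big(e+q(t) \big) \cdot \big(2e-p(t) \big) \:.
\eeq
This is possible because the right side is at least~$\s/2$ at~$t=0$. Finally, we set
\[ D(x,t) := \s \big( g_K(x) - g(x) \big) - H(x,t) + \big(e+q(x) \big) \cdot \big(2e-p(t) \big) + \phi(x)\, \phi(t) \:. \]
By~\eqref{phi}, $D(t,t)=0$, and thus~$(d_1+d_2)D=0$. By~\eqref{omega} and~\eqref{match}, $(d_1-d_2)D = \omega(q_0,P) - \hat{\omega} = 0$. Hence
\beq \label{Ddiag}
D(t,t) = 0 \qquad \text{and} \qquad \partial_{x^i} D(x,t) \big|_{x=t} = 0 \qquad \text{to all orders in~$t$}\:.
\eeq
Differentiating the last equation in~$t^k$, we obtain at the origin
\[ \partial_{x^i} \partial_{x^k} D = -\partial_{x^i} \partial_{t^k} D = \lambda\, \delta_{ik} + \partial_k P_i + \partial_{x^i} \partial_{t^k} H - \partial_i \phi\; \partial_k \phi \:. \]
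The parameter~$\lambda$ enters~\eqref{phi} only through the term~$\lambda |t|^2$, so that the last three summands do not depend on~$\lambda$. For large~$\lambda$, the Hessian of~$D(.,0)$ at the origin is therefore positive definite. We fix such a~$\lambda$ and shrink~$B_0$ until, on its closure, all the above functions are defined, $g$ and~$\phi$ are positive, $|q|<|e|/3$, and
\beq \label{Dpos}
D(x,0) \geq 0 \:.
\eeq

{\em{Step~3: The glued system.}} We take the balls~$B_1, B_2, \ldots$ of the model and one isolated point~$c_i$ for each set~$K_i$ with~$i \geq 1$, and put
\begin{align*}
\F' &:= \U \sqcup B_0 \sqcup B_1 \sqcup B_2 \sqcup \cdots \sqcup \{c_1, c_2, \ldots\} \\
\rho' &:= \rho|_U + g_0\, \delta_{z_0} + \sum_{j \geq 1} \delta_{z_j} + \sum_{i \geq 1} \rho(K_i)\, \delta_{c_i} \:.
\end{align*}
The variation is the given one on~$\U$, it is that of the model on~$B_j$ for~$j \geq 1$, and it is trivial at the~$c_i$. On~$B_0$ we let~$f'_t = g(t)/g_0$ and~$F'_t(x)=x+t$.

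To each~$x \in \F'$ we associate a measure~$\pi_x$ on~$\F$ by
\[ \pi_x := \delta_x \;\text{ on~$\U$}\:, \quad \pi_x := \frac{\kappa_x}{g(x)} \;\text{ on~$B_0$}\:, \quad \pi_{c_i} := \frac{\rho|_{K_i}}{\rho(K_i)} \:, \quad \pi_x := 0 \;\text{ on~$B_j$, $j \geq 1$} \:. \]
For~$j \geq 1$, let~$\psi_j$ be as in the model. Let~$\psi_0$ be~$(e+q(x))/g(x)$ on~$B_0$ and~$e-x$ on~$B_1$. Let~$\varphi_0 = \phi/g$ on~$B_0$, and for~$i \geq 1$ let
\[ \varphi_i(c_i) := \frac{1}{\rho(K_i)} \bigg( \int_{K_i} d\rho(x) \int_W d\rho(y)\: \L(x,y) \bigg)^{\frac{1}{2}} \:. \]
All these functions are extended by zero. The new Lagrangian is
\beq \label{Lnew}
\L'(x,y) := \iint \L\: d\pi_x\, d\pi_y + \sum_{j \geq 0} \psi_j(x) \cdot \psi_j(y) + \sum_{i \geq 0} \varphi_i(x)\, \varphi_i(y) \:.
\eeq
Every summand is non-negative and symmetric. The function~$\L'$ is locally bounded, lower semi-continuous by Fatou's lemma, and smooth if~$\L$ is. It has compact range, because the~$K_i$ are locally finite and the~$\kappa_x$ are supported in~$C$. The variation has the required regularity, because the new functions~$L'$ are integrals of~$L$ over relatively compact sets, up to smooth terms and factors.

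{\em{Step~4: The EL equations.}} By construction, $\int \pi_x\, d\rho'_t(x)$ is the variation of~$\rho|_{U \cup K}$. Moreover,
\[ \int \psi_j\, d\rho'_t = 2e-p(t) \quad (j \geq 0) \:, \qquad \int \varphi_0\, d\rho'_t = \phi(t) \:. \]
On~$\U$ we get~$\ell'_t=\ell_t$, since no point of~$\U$ is linked to~$W$. On~$B_j$ with~$j \geq 1$ we get~$\ell'_t=0$ as in~\eqref{ellmodel}. At~$c_i$, the term~$\varphi_i$ restores the interaction with~$W$, and~$K_i$ is not linked to~$Z$. Thus~$\ell'_t(c_i)$ is the mean of~$\ell$ over~$K_i$, which is zero. On~$B_0$, formula~\eqref{Lnew} gives
\beq \label{ellnew}
g(x)\, \ell'_t(x) = \int_{K_0} E(y; x,t)\, d\rho(y) + D(x,t)
\eeq
as Taylor series in~$(x,t)$. For~$t=0$ we have the identity of functions
\beq \label{ellnew0}
g(x)\, \ell'(x) = \int_\F \ell\: d\kappa_x + D(x,0) \qquad \text{for all~$x \in B_0$}\:.
\eeq
In particular, $\ell'$ is bounded. The left side of~\eqref{ellnew} is~$g_0\, E'(z_0;x,t)$, so that~\eqref{EL} at~$z_0$ follows from~\eqref{EL} on~$K_0$ and~\eqref{Ddiag}. Since the parameters are coordinates on~$B_0$, this also gives the equations in~(S) at~$z_0$. Hence~$\X'$ is a system, and it inherits~(S) and~(A).

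{\em{Step~5: Minimality.}} Assume~(M). Let~$\mu \geq -\rho'$ be compactly supported, and set~$T\mu := \int \pi_x\, d\mu(x)$. This is a compactly supported measure on~$\F$ with~$T\mu \geq -\rho|_{U \cup K} \geq -\rho$. Using~\eqref{Lnew}, \eqref{ellnew0} and the values of~$\ell'$ found in Step~4, we obtain
\[ \A'(\mu) = \A(T\mu) + 2 \int_{B_0} \frac{D(x,0)}{g(x)}\: d\mu(x) + \sum_{j \geq 0} \Big| \int \psi_j\, d\mu \Big|^2 + \sum_{i \geq 0} \Big( \int \varphi_i\, d\mu \Big)^2 \:. \]
The first summand is non-negative by Lemma~\ref{lemmamin}. So is the second, by~\eqref{Dpos}, because~$\mu \geq 0$ on~$B_0 \setminus \{z_0\}$ and~$D(0,0)=0$. Applying Lemma~\ref{lemmamin} again, we conclude that~$\rho'$ is a minimizer.

{\em{Step~6: The cuts.}} Let~$M' = \supp \rho'$ and~$\Omega' := M' \setminus \{z_j \,|\, j > R+1\}$. The two systems coincide on the open set~$\U \setminus \overline{M \setminus U}$, which contains~$U_{R+4}$ by~\eqref{separate}. A point of~$U$ can be linked to a new point only if it lies in~$N(K)$, and this set is disjoint from~$U_{R+3}$. Hence the sets~$\Sigma_0, \ldots, \Sigma_R$ of~$\Omega$ are the same in both systems, proving~(a). For~$\Omega'$ we have~$\Sigma_R=\{z_1, \ldots, z_{2R+2}\}$, which gives~(b).

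Since~$N(K) \subset \Sigma_{R+10}$, for both~$\Omega$ and~$\Omega'$ the $r^\text{th}$ neighborhood of the surface layer in~$\X'$ meets~$U$ only inside the original set~$\Sigma_{R+10+r}$. It contains finitely many~$z_j$, and the variation is trivial at the~$c_i$. Thus~$\Omega \subset \Omega'$ is an admissible pair of cuts. If~$\Sigma_0$ is compact, there are only finitely many~$c_i$, and the new surface layers are compact. Finally, (c) and the last assertion follow from the definition of~$g$.
\end{proof}

The freedom to use components of different dimensions is inessential. If one prefers manifolds of a fixed dimension larger than~$n$, one multiplies the model and the new components by Euclidean factors on which nothing depends.

\subsection{Proof of Completeness}
\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm{(ii)}} and~{\rm{(iii)}}]
The model has the properties~(M), (S), (A) and compact surface layers. By Proposition~\ref{prpglue}~(d), the following arguments therefore stay within each of the classes named in the theorem.

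(ii) Functions of~$\gamma^\Omega$ are local and conserved by~(i). Conversely, let~$Q$ be conserved and local with range~$R$. Denote its value on~$\X(\omega, \lambda)$, cut at~$\{z_j \,|\, j \leq R+1\}$, by~$Q_*(\omega, \lambda)$. Proposition~\ref{prpglue} with~$v=0$ yields
\[ Q(\X, \Omega) = Q(\X', \Omega) = Q(\X', \Omega') = Q_*\big(\gamma^\Omega, \lambda \big) \qquad \text{for all large~$\lambda$}\:. \]
Given two systems with cuts having the same~$\gamma^\Omega$, we choose~$\lambda$ large enough for both and conclude that~$Q$ has the same value on them. Thus~$Q=\Phi(\gamma^\Omega)$. The model realizes every element of~$\Lambda$, so~$\Phi$ is unique. If~$Q$ is strictly conserved, the same argument with arbitrary~$v$ gives~$\Phi(\omega+\s\, dv)=\Phi(\omega)$. The converse follows from~\eqref{conserve}.

(iii) We apply Proposition~\ref{prpglue} to~$\X(\omega, \lambda_0)$, in which~$f \equiv 1$. By~\eqref{Vlaw},
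\[ Q_*(\omega + \s\, dv, \lambda) - Q_*(\omega, \lambda_0) = g_0\, V(v/g_0) \]
for all~$g_0$ above a threshold~$g_*$ independent of~$v$, and for all sufficiently large~$\lambda$. Comparing two values of~$g_0$ at a common~$\lambda$, we see that the right side does not depend on~$g_0 \geq g_*$. As~$v$ is arbitrary, $V$ is positively homogeneous of degree one, and the right side equals~$V(v)$. Using this relation first for~$v_1$ and then for~$v_2$, and comparing with its use for~$v_1+v_2$, we get~$V(v_1+v_2)=V(v_1)+V(v_2)$. Hence~$V$ is linear, and the right side of~\eqref{Vlaw} equals~$V(\vol(\Omega, \Omega'))$. Thus~$Q$ is conserved, and~(ii) together with the last display gives the claim.
\end{proof}

\subsection{Corollaries and Discussion}
A linear functional on~$\Lambda$ is a finite linear combination of Taylor coefficients. By polarization, its value on~$\gamma^\Omega$ is a linear combination of the integrals~$I^\Omega_m$ of~\cite{osi}, formed for two-parameter families obtained by restricting~$t$ to planes. We now show that nothing else occurs for quantities of the form~\eqref{osi}. Note that the disjoint union of two systems, with no links between them, is a system, and that~$\gamma^\Omega$ is additive under this operation. The properties~(M), (S) and~(A) are preserved, the first one by Lemma~\ref{lemmamin}.

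\begin{Corollary} {\bf{(the integrand is determined)}} \label{corintegrand}
Let~$\Psi(x,y)$ be a real number which depends, independently of coordinates, only on the germ of a smooth Lagrangian at~$(x,y)$ and on the variation at~$x$ and~$y$ modulo~$\I$, and which vanishes if this germ is zero. Suppose that~\eqref{osi} exists and is conserved for compact surface layers in all systems with~{\rm{(S)}} and~{\rm{(A)}}. Then there is a linear functional~$\Phi$ on~$\Lambda$ such that
\[ \Psi(x,y) = \Phi \big( (d_1-d_2)\, L(x_t, y_{t'}) \big) \]
for all~$x \neq y$, all smooth Lagrangians and all variations.
\end{Corollary}
\begin{proof}
By Theorem~\ref{thmmain}, the integral equals~$\Phi(\gamma^\Omega)$. Taking disjoint unions, we see that~$\Phi$ is additive.

We now embed arbitrary data at~$(x,y)$ into a system. Take small disjoint neighborhoods of~$x_0:=x$ and~$x_{-1}:=y$, keep the given Lagrangian between them, and give both points the mass~$\varepsilon$. Let~$x_1, x_2, \ldots$ be the origins of copies of a small ball in~$\R^n$, each with mass one and variation~$(f_t, F_t(x_j))=(1,t)$. For~$j \geq 0$, for~$z$ in the component of~$x_j$ and~$t$ in that of~$x_{j+1}$, we define recursively
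\[ \L(z,t) := \s - \rho\big(\{x_{j-1}\} \big)\: f_t(x_{j-1})\: \L\big(z, F_t(x_{j-1}) \big) \:. \]
We proceed in the same way on the side of~$y$, extend symmetrically, and set~$\L=0$ on all other pairs of components. For small~$\varepsilon$, the new values lie in~$[0,\s]$. By construction~$\ell_t \equiv 0$, so that this is a system with~(S) and~(A).

The cut~$\{x_j \,|\, j \geq 0\}$ gives~$\varepsilon^2\, \Psi(x,y) = \Phi(\varepsilon^2 \alpha(x,y))$ for all small~$\varepsilon$. By additivity, $\Phi(\theta \alpha(x,y)) = \theta\, \Psi(x,y)$ for all real~$\theta$. Every element of~$\Lambda$ occurs as~$\alpha(x,y)$ in the model. Hence~$\Phi$ is linear, and~$\theta=1$ gives the claim.
\end{proof}

For smooth systems with~$\I=\m^2$, expanding~\eqref{gamma} gives
\[ \gamma^\Omega = \sum_i I_1^\Omega(\u_i)\: dt^i + \sum_{i<k} \sigma_\Omega(\u_i, \u_k)\: \big(t^k\, dt^i - t^i\, dt^k \big) \:, \]
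where the forms on the right are a basis of~$\Lambda$. Those in the first sum span the exact forms. Theorem~\ref{thmmain} therefore yields:

\begin{Corollary} {\bf{(linearized solutions)}} \label{corlin}
For smooth minimizers, the local conserved quantities of~$n$ linearized solutions~$\u_1, \ldots, \u_n$ are precisely the functions of the numbers~$I_1^\Omega(\u_i)$ and~$\sigma_\Omega(\u_i, \u_k)$. The strictly conserved ones are precisely the functions of the~$\sigma_\Omega(\u_i, \u_k)$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thmsymm}]
(a) A symmetric bilinear form is called local or conserved if its quadratic form~$Q(\u)$ is. By Corollary~\ref{corlin} with~$n=1$, we have~$Q(\u)=\Phi(I_1^\Omega(\u))$. Rescaling~$\u$ shows that~$\Phi(\xi)=c\, \xi^2$, and polarization gives the first claim. If~$Q$ is strictly conserved, then~$\Phi$ is constant. If~$Q$ is additive, so is~$\Phi$. In both cases~$c=0$.

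(b) We take~$n=1$ and~$\I=\m^3$. Then~$\Lambda$ has the basis~$dt$, $t\,dt$, and
\[ \gamma^\Omega = I_1^\Omega(\u)\: dt + (\u,\u)_\Omega\: t\, dt \:. \]
Hence~$Q=\Phi(I_1^\Omega(\u), (\u,\u)_\Omega)$, where~$\Phi$ is additive and~$\Phi(\theta \xi, \theta^2 \eta) = \theta^2\, \Phi(\xi, \eta)$. From~$2 \Phi(\xi,0) = \Phi(2\xi,0) = 4 \Phi(\xi,0)$ we get~$\Phi(\xi,0)=0$. The function~$\Phi(0,.)$ is additive and positively homogeneous, hence linear. The last claim holds because~$t\,dt$ is exact.
\end{proof}

\section{The Symplectic Form of a Minimizer} \label{secgrowth}
So far we have considered laws which hold for all Lagrangians. We now fix one smooth Lagrangian of compact range and one minimizer~$\rho$. Suppose that~$M$ is the disjoint union of Borel sets~$M_j$ with~$j \in \Z$ (the {\em{time slabs}}), such that points of~$M_j$ and~$M_k$ are linked only if~$|j-k| \leq 1$. We consider solutions of~\eqref{lin} whose support meets each slab in a relatively compact set. For such solutions we put
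\[ b_j(\u,\v) := -\int_{M_j} d\rho(x) \int_{M_{j+1}} d\rho(y)\: \nabla_{1,\u} \nabla_{2,\v} \L(x,y) \:. \]
The symplectic form~$\sigma(\u,\v) = b_j(\v,\u) - b_j(\u,\v)$ does not depend on~$j$. We measure the size of a solution by
\[ \Theta_k(\u) := \max \big\{ 0,\, b_0(\u,\u), \ldots, b_{4k-1}(\u,\u) \big\} \:. \]
If the derivatives of~$\L$ up to second order are uniformly bounded in the sense of the Schur test, then~$\Theta_k(\u)$ is at most a constant times the largest squared $L^2$-norm of~$\u$ on the slabs~$M_0, \ldots, M_{4k}$.

\begin{Thm} {\bf{(growth of symplectic pairs)}} \label{thmgrowth}
For all such solutions and all~$k \geq 1$,
\beq \label{growth}
\sigma(\u,\v)^2 \leq \frac{4}{k^2}\: \Theta_k(\u)\: \Theta_k(\v) \:.
\eeq
In particular, $\sigma$ vanishes on every space of solutions carrying a scalar product~$(.,.)$ such that~$b_j(\u,\u) \leq C\, (\u,\u)$ for all~$j \geq 0$. The power of~$k$ in~\eqref{growth} is optimal.
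\end{Thm}
\begin{proof}
We combine the positivity of second variations~\cite{positive} with a cutoff argument of the kind familiar from non-negative Schr\"odinger operators. For bounded Borel jets of compact support, consider the symmetric form
\[ \la \u, \Delta \v \ra := \int_M D^2\ell(u,v)\, d\rho + \iint_{M \times M} \nabla_{1,\u} \nabla_{2,\v} \L\: d\rho\, d\rho \:. \]
For~$\mu_\tau = (\exp \tau u)_*((1+\tau a) \rho) - \rho$ we have~$\A(\mu_\tau) = \tau^2 \la \u, \Delta \u \ra + o(\tau^2)$, because~$\ell$ and~$D\ell$ vanish on~$M$. By Lemma~\ref{lemmamin}, the form is positive semi-definite.

Let~$\u, \v$ be solutions, and let~$\xi, \eta$ be functions with constant values~$\xi_j, \eta_j$ on the slabs, only finitely many of which are non-zero. Eliminating~$D^2\ell$ with~\eqref{lin}, we get
\begin{align*}
\la \xi \u, \Delta (\eta \v) \ra &= \iint \xi(x)\, \big( \eta(y) - \eta(x) \big)\, \nabla_{1,\u} \nabla_{2,\v} \L\: d\rho(x)\, d\rho(y) \\
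&= \sum_j (\eta_{j+1} - \eta_j) \big( \xi_{j+1}\, b_j(\v,\u) - \xi_j\, b_j(\u,\v) \big) \:.
\end{align*}
In particular, $\la \xi \u, \Delta(\xi \u) \ra = \sum_j (\xi_{j+1}-\xi_j)^2\, b_j(\u,\u)$.

Given~$X,Y \in \R$, we let~$(\xi_j, \eta_j)$ for~$0 \leq j \leq 4k$ run once around the rectangle with corners~$(0,0)$, $(X,0)$, $(X,Y)$, $(0,Y)$, in~$k$ equal steps along each side. For all other~$j$ we set~$\xi_j=\eta_j=0$. As~$\xi$ is constant on the steps where~$\eta$ changes, the mixed term equals~$XY \sigma(\u,\v)$. Positivity for the jet~$\xi \u + \eta \v$ thus gives
\[ 0 \leq \frac{2X^2}{k}\, \Theta_k(\u) + \frac{2Y^2}{k}\, \Theta_k(\v) + 2 XY\, \sigma(\u,\v) \qquad \text{for all~$X,Y \in \R$}\:. \]
This is~\eqref{growth}. The second claim follows as~$k \rightarrow \infty$.

For optimality, take the model of Section~\ref{secmodel} with~$M_j=\{z_j\}$, and a unit vector~$e' \perp e$. The jets~$\u(z_j)=(0,e')$ and~$\v(z_j)=(0,je')$ are solutions. They satisfy~$b_j(\u,\u)=1$, $b_j(\v,\v)=j(j+1)$ and~$\sigma(\u,\v)=-1$.
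\end{proof}

\section{Physical Implications and Outlook} \label{secoutlook}
The passage from causal variational principles to quantum fields in~\cite{fockbosonic} combines the symplectic form with a scalar product. By Theorem~\ref{thmsymm}, the general structure of causal variational principles supplies no local conserved scalar product on the linearized solutions. Such a scalar product must come from special properties of the system, like a symmetry or the absence of interaction, or from a nonlocal choice, like that of a Green's operator. Theorem~\ref{thmgrowth} adds that, for smooth minimizers of compact range, a non-zero symplectic form requires solutions which grow in time.

These results have two limits. First, Theorem~\ref{thmmain} concerns laws which hold for all Lagrangians, because the gluing changes both~$\F$ and~$\L$ away from the surface layer. A particular Lagrangian can have more conservation laws, as the Noether-like theorems of~\cite{noether} show, and we do not classify those. Second, for Lagrangians of infinite range we classify only the surface layer integrals of Corollary~\ref{corintegrand}, and Theorem~\ref{thmgrowth} does not apply. In particular, it does not cover the non-smooth Lagrangian of the causal action principle, and there is no conflict with the computations in Minkowski space in~\cite{action}. It would be interesting to know how much of the estimate~\eqref{growth} survives in that setting.

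\end{document}
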